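\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[hmargin=2.5cm,bmargin=2.5cm,tmargin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\dx}{{\rm d}x}
\newcommand{\dy}{{\rm d}y}
\newcommand{\dsigma}{{\rm d}\sigma}

\title[On the numerical range of the Robin Laplacian]{On the numerical range of the Robin Laplacian:\\ a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\"ogli, Kennedy and Lang which encloses the numerical range of the Robin Laplacian with a complex parameter in a parabolic region, including the optimal leading constant on $C^2$ domains. We apply Gauss's formula in a constant direction on a ball and average over the centre of the ball. This yields one inequality, from which the Lipschitz and $C^2$ cases follow by two choices of the radius. Neither the distance function nor an extension of the normal is needed. A third choice of the radius gives the optimal order of the remainder in the asymptotics of the first eigenvalue on $C^{1,\theta}$ domains.
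\end{abstract}

\thanks{\emph{Mathematics Subject Classification} (2020) 35P15 (35J05 46E35 47A12)}
\thanks{\emph{Key words and phrases}. Robin Laplacian, numerical range, trace inequality, localisation}

\maketitle

\section{Introduction}
\label{sec:introduction}

Much is now known about the eigenvalues of the problem
\begin{equation}
\label{eq:robin}
\begin{aligned}
	-\Delta u &= \lambda u \qquad &&\text{in } \Omega,\\
	\frac{\partial u}{\partial\nu} + \alpha u &= 0 \qquad &&\text{on } \partial\Omega,
\end{aligned}
\end{equation}
for large values of $\alpha$, where $\Omega\subset\R^d$ is a bounded domain with outer unit normal $\nu$. For real $\alpha\to-\infty$, the first eigenvalue satisfies $\lambda_1(\alpha)\sim-\alpha^2$ if $\Omega$ is $C^1$ \cite{LZ}. On $C^{1,1}$ domains the next term is linear in $\alpha$ \cite{KP}, while corners can change the leading coefficient \cite{BP,LP}.

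For complex $\alpha$, B\"ogli, Kennedy and Lang \cite{BKL} locate the eigenvalues by means of the form
\begin{displaymath}
	a_\alpha[u,v] = \int_\Omega \nabla u\cdot\overline{\nabla v}\,\dx + \alpha\int_{\partial\Omega} u\overline{v}\,\dsigma,
	\qquad u,v\in H^1(\Omega),
\end{displaymath}
and its numerical range $W(a_\alpha)=\{a_\alpha[u,u] : u\in H^1(\Omega),\ \|u\|_2=1\}$. Here $\|\cdot\|_2$ is the norm of $L^2(\Omega)$, and we write $-\Delta_\Omega^\alpha$ for the operator associated with $a_\alpha$. Their paper contains several results. We are concerned with the one which they call their main theorem, \cite[Theorem~6.1]{BKL}.

\begin{theorem}[B\"ogli--Kennedy--Lang]
\label{thm:main}
For every bounded Lipschitz domain $\Omega\subset\R^d$, $d\geq2$, there are constants $C_1\geq2$ and $C_2>0$, depending only on $\Omega$, such that for all $\alpha\in\C$
\begin{equation}
\label{eq:range}
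	W(a_\alpha)\subset\Lambda_{\Omega,\alpha} := \left\{t+\alpha s : t\geq0,\ 0\leq s\leq C_1\sqrt{t}+C_2\right\},
\end{equation}
and every $\lambda\in\sigma(-\Delta_\Omega^\alpha)$ satisfies
\begin{equation}
\label{eq:real-part}
	\Re\lambda\geq-\frac{C_1^2}{4}|\Re\alpha|^2-C_2|\Re\alpha|.
\end{equation}
If $\partial\Omega$ is of class $C^2$, then one can take $C_1=2$.
\end{theorem}

Every eigenvalue of \eqref{eq:robin} belongs to $W(a_\alpha)$, so this includes the eigenvalue enclosure \cite[Theorem~1.3]{BKL}. Our proof gives $C_1=2$ for $C^{1,1}$ boundaries as well.

The difficulty lies in reaching $C_1=2$ exactly, and we first recall how this has been approached. The proof in \cite{BKL} uses the regularity of the signed distance function, the positive reach of $\partial\Omega$, the coarea formula and the derivative of integrals over parallel surfaces; Lipschitz domains need a separate argument. The asymptotics in \cite{KP} rest on tubular coordinates.

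A shorter route applies the divergence theorem to $|u|^2X$ for a vector field $X$ adapted to $\Omega$. On Lipschitz domains, Grisvard \cite[Section~1.5.1]{Grisvard} builds a field transversal to the boundary. On $C^1$ domains, Pankrashkin \cite{Pankrashkin}, in the work closest to ours, extends $\nu$ in each chart, glues the extensions to a field with $|X|\leq1$, and mollifies. As written, this does not reach $C_1=2$, but on a $C^2$ domain it does if the mollification is omitted. That variant is the simplest earlier argument known to us.

Most of the work on this route goes into constructing $X$, and our proof removes that step. We use only constant vectors and the translates of one cut-off function, which is unrelated to $\Omega$. There is nothing to extend, glue or straighten. Both cases of the theorem come from a single inequality (Lemma~\ref{lem:average}), and smoothness enters only through the identity
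\begin{equation}
\label{eq:cosine}
	\nu(z)\cdot\nu(x) = 1-\tfrac12|\nu(x)-\nu(z)|^2.
\end{equation}
For Lipschitz domains alone the proof is about as long as the classical one. The gain is that the constant $2$ then requires only a different choice of radius.

The ingredients are known. Gauss's formula in a constant direction is used in \cite{GS} and in the Lipschitz case of \cite{BKL}. The averaging identity \eqref{eq:ims} is the continuous version of the IMS localisation formula \cite[Section~3.1]{CFKS}, and continuous localisation is applied to Robin problems in \cite{FG}. Bruneau and Popoff \cite{BP} localise to balls of an optimised radius $r$ and straighten the boundary, at the cost of a relative error of order $r$. What we add is the observation that, by \eqref{eq:cosine}, a constant direction costs only $r^2$, and that this is exactly enough for Theorem~\ref{thm:main}.

The same inequality also gives the following estimate.

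\begin{proposition}
\label{prop:hoelder}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded domain of class $C^{1,\theta}$, $0<\theta\leq1$. There is a constant $C>0$ such that, whenever $|\Re\alpha|$ is sufficiently large,
\begin{displaymath}
	\Re\lambda\geq-|\Re\alpha|^2-C|\Re\alpha|^{2/(1+\theta)}\qquad\text{for all }\lambda\in W(a_\alpha).
\end{displaymath}
Moreover, $\lambda_1(\alpha)=-\alpha^2+\mathcal{O}(|\alpha|^{2/(1+\theta)})$ as $\alpha\to-\infty$ in $\R$.
\end{proposition}

For the Laplacian and $0<\theta<1$, \cite[Theorem~1]{Pankrashkin} gives the larger exponent $(2+\theta)/(1+\theta)$. On the other hand, \cite[Proposition~3]{Pankrashkin} exhibits a planar $C^{1,\theta}$ domain with $|\lambda_1(\alpha)+\alpha^2|\geq c|\alpha|^{2/(1+\theta)}$ for some $c>0$ and all large negative $\alpha$. Our exponent is therefore optimal.

Section~\ref{sec:setting} fixes the notation. Section~\ref{sec:range} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:hoelder} that of Proposition~\ref{prop:hoelder}.

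\section{The domain and its normal}
\label{sec:setting}

By definition, the boundary of a bounded Lipschitz domain is covered by finitely many open sets $U_j$ such that, in suitable Cartesian coordinates $(x',x_d)$,
\begin{displaymath}
	\Omega\cap U_j=\{x\in U_j : x_d<g_j(x')\},
\end{displaymath}
where the functions $g_j$ have a common Lipschitz constant $L$. Almost everywhere on $\partial\Omega\cap U_j$,
\begin{equation}
\label{eq:normal}
	\nu=\frac{(-\nabla g_j,1)}{\sqrt{1+|\nabla g_j|^2}}.
\end{equation}
By compactness there is an $r_0>0$ such that every ball of radius $r_0$ which meets $\partial\Omega$ lies in some $U_j$.

The domain is of class $C^{1,\theta}$, $0<\theta\leq1$, if the $\nabla g_j$ can be taken H\"older continuous with exponent $\theta$. In particular, bounded $C^2$ domains are $C^{1,1}$. On a $C^{1,\theta}$ domain there is a $K>0$ such that
\begin{equation}
\label{eq:modulus}
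	|\nu(x)-\nu(z)|\leq K|x-z|^\theta\qquad\text{for all }x,z\in\partial\Omega.
\end{equation}
This follows from \eqref{eq:normal} if $|x-z|<r_0$, and from $|\nu|=1$ otherwise.

We use two standard facts about bounded Lipschitz domains \cite[Sections~1.4 and~1.5]{Grisvard}. Firstly, the restrictions of functions in $C^1(\R^d)$ are dense in $H^1(\Omega)$, and the trace appearing in $a_\alpha$ is the continuous extension $H^1(\Omega)\to L^2(\partial\Omega)$ of $u\mapsto u|_{\partial\Omega}$. Secondly, Gauss's formula
\begin{equation}
\label{eq:gauss}
	\int_{\partial\Omega} f\,e\cdot\nu\,\dsigma=\int_\Omega e\cdot\nabla f\,\dx
\end{equation}
holds for all $f\in C^1(\R^d)$ and all constant vectors $e\in\R^d$.

\section{On the numerical range}
\label{sec:range}

From now on $u\in H^1(\Omega)$ is any function with $\|u\|_2=1$, and we set
\begin{displaymath}
	t:=\|\nabla u\|_2^2,\qquad s:=\int_{\partial\Omega}|u|^2\,\dsigma,
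\end{displaymath}
so that $a_\alpha[u,u]=t+\alpha s$. As in \cite{BKL}, the theorem comes down to a trace inequality.

\begin{lemma}
\label{lem:trace}
There are constants $C_1\geq2$ and $C_2>0$, depending only on the bounded Lipschitz domain $\Omega$, such that $s\leq C_1\sqrt{t}+C_2$. If $\Omega$ is $C^{1,1}$, then one can take $C_1=2$.
\end{lemma}

We will read off both assertions from the next lemma. Fix a real function $\chi\in C_c^\infty(\R^d)$ supported in the open unit ball with $\int\chi^2\,\dx=1$, and put $\mu:=\int|\nabla\chi|^2\,\dx$.

\begin{lemma}
\label{lem:average}
Let $r>0$ and $m\in\R$. Suppose that for every open ball $B$ of radius $r$ meeting $\partial\Omega$ there is a unit vector $e$ such that $e\cdot\nu\geq m$ almost everywhere on $B\cap\partial\Omega$. Then
\begin{equation}
\label{eq:key}
	ms\leq2\sqrt{t+\mu r^{-2}}.
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $u\in C^1(\R^d)$. For $y\in\R^d$ let $\chi_y(x):=r^{-d/2}\chi((x-y)/r)$ and $u_y:=\chi_yu$. Let $e$ be the vector given for the ball $B_r(y)$, or any unit vector if this ball misses $\partial\Omega$. By \eqref{eq:gauss},
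\begin{equation}
\label{eq:local}
	m\int_{\partial\Omega}|u_y|^2\,\dsigma
	\leq\int_{\partial\Omega}|u_y|^2\,e\cdot\nu\,\dsigma
	=2\,\Re\int_\Omega\overline{u_y}\,e\cdot\nabla u_y\,\dx
	\leq2\|u_y\|_2\|\nabla u_y\|_2.
\end{equation}
Next, for every $x$,
\begin{equation}
\label{eq:ims}
	\int_{\R^d}|u_y(x)|^2\,\dy=|u(x)|^2,\qquad
	\int_{\R^d}|\nabla u_y(x)|^2\,\dy=|\nabla u(x)|^2+\mu r^{-2}|u(x)|^2;
\end{equation}
the cross term in $|\chi_y\nabla u+u\nabla\chi_y|^2$ integrates to zero because $\int\chi\nabla\chi\,\dx=0$. The two ends of \eqref{eq:local} do not involve $e$. We integrate them over $y$ and use Fubini's theorem, \eqref{eq:ims} and the Cauchy--Schwarz inequality to obtain
\begin{displaymath}
	ms\leq2\left(\int_{\R^d}\|u_y\|_2^2\,\dy\right)^{1/2}\left(\int_{\R^d}\|\nabla u_y\|_2^2\,\dy\right)^{1/2}
	=2\sqrt{t+\mu r^{-2}}.\qedhere
\end{displaymath}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
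\emph{Lipschitz domains.} Take $r=r_0$. By \eqref{eq:normal}, Lemma~\ref{lem:average} applies with $m=(1+L^2)^{-1/2}$, where $e$ is the last coordinate vector of a chart containing $B$. Hence $s\leq C_1\sqrt{t}+C_2$ with $C_1=2\sqrt{1+L^2}$ and $C_2=C_1\sqrt{\mu}/r_0$.

\emph{Domains of class $C^{1,1}$.} Take $e=\nu(z)$ for any $z\in B\cap\partial\Omega$. By \eqref{eq:cosine} and \eqref{eq:modulus}, Lemma~\ref{lem:average} applies for \emph{every} $r>0$, with $m=1-2K^2r^2$. Put $C_2:=4(K^2+\mu)$. If $s\leq C_2$ there is nothing to prove. Otherwise choose $r=s^{-1/2}$, so that \eqref{eq:key} reads
\begin{displaymath}
	0<s-2K^2\leq2\sqrt{t+\mu s}.
\end{displaymath}
Squaring gives $4t\geq s(s-C_2)\geq(s-C_2)^2$, that is, $s\leq2\sqrt{t}+C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $a_\alpha[u,u]=t+\alpha s$, Lemma~\ref{lem:trace} gives \eqref{eq:range}, with $C_1=2$ if $\Omega$ is $C^2$. Let $b:=|\Re\alpha|$ and let $\gamma$ be the right-hand side of \eqref{eq:real-part}. Then
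\begin{displaymath}
	\Re a_\alpha[u,u]\geq t-b\left(C_1\sqrt{t}+C_2\right)=\left(\sqrt{t}-\tfrac12C_1b\right)^2+\gamma.
\end{displaymath}
If $\Re\lambda<\gamma$, it follows that $\Re(a_\alpha[u,u]-\lambda)\geq c(1+t)=c\|u\|_{H^1}^2$ for some $c>0$ independent of $u$. The bounded form $a_\alpha-\lambda(\cdot,\cdot)_{L^2}$ is thus coercive on $H^1(\Omega)$, and the Lax--Milgram lemma shows that $\lambda\notin\sigma(-\Delta_\Omega^\alpha)$. This proves \eqref{eq:real-part}.
\end{proof}

\begin{remark}
\label{rem:constants}
(1) No domain admits a constant $C_1<2$. To see this, following \cite{GS}, let $u$ be the normalised multiple of $\exp(bx_d)$, $b>0$. Then $t=b^2$, while \eqref{eq:gauss} gives $s\geq\int_{\partial\Omega}|u|^2\nu_d\,\dsigma=2b$. Now let $b\to\infty$.

(2) In the $C^{1,1}$ case, the choice $r^2=\sqrt{\mu}/(Ks)$ gives in the same way $C_2=8K\sqrt{\mu}$, which scales like a curvature. Theorem~\ref{thm:main} does not prescribe a value of $C_2$, and we do not recover the expression in terms of mean curvatures discussed in \cite[Remark~6.8]{BKL}.
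\end{remark}

\section{On domains with H\"older continuous normal}
\label{sec:hoelder}

We finish with the third choice of radius.

\begin{proof}[Proof of Proposition~\ref{prop:hoelder}]
Let $b:=|\Re\alpha|$, $r:=b^{-1/(1+\theta)}$ and $\varepsilon:=2K^2r^{2\theta}$, and suppose $b$ is so large that $\varepsilon\leq1/2$. By \eqref{eq:cosine} and \eqref{eq:modulus}, Lemma~\ref{lem:average} applies with $m=1-\varepsilon$. Since $m^{-2}\leq1+6\varepsilon$ and $b^2r^{2\theta}=r^{-2}=b^{2/(1+\theta)}$, we obtain
\begin{displaymath}
	bs\leq\frac{2b}{m}\sqrt{t+\mu r^{-2}}\leq t+\mu r^{-2}+\frac{b^2}{m^2}\leq t+b^2+(\mu+12K^2)\,b^{2/(1+\theta)}.
\end{displaymath}
As $\Re a_\alpha[u,u]\geq t-bs$, this is the lower bound, with $C=\mu+12K^2$. For $\alpha=-b$, the function in Remark~\ref{rem:constants}(1) gives $\lambda_1(\alpha)\leq t-bs\leq-\alpha^2$, and the asymptotic formula follows.
\end{proof}

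\end{document}
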